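\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\km}{\boldsymbol\kappa}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Uf}{\mathsf{U}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\Nf}{\mathsf{N}}
\newcommand{\Kf}{\mathsf{K}}
\newcommand{\Af}{\mathsf{A}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\zz}{\mathsf{t}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Pc}{\mathcal{P}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

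\begin{document}
\title[Autoduality and Markov processes on branching graphs]
{Autoduality and Diagonalization of Markov Processes on Branching Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov associated a Markov jump process with a branching graph carrying Kerov's $\slf(2)$ operators, and found an explicit orthogonal eigenbasis of its generator. His proof passes through a unitary representation of the universal cover of $SU(1,1)$.

We give a short elementary proof of the full theorem, including the norms, completeness, and essential self-adjointness. The normalized eigenfunctions are the columns of a symmetric matrix, so the eigenvalue equation can be transposed. The equation and its transpose reduce orthogonality to the binomial series, and symmetry turns orthogonality into completeness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

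\section{Introduction}

\subsection{Jump dynamics on branching graphs}

Borodin and Olshanski \cite{BO06} constructed a Markov process on Young diagrams which adds or removes one box at a time and preserves the mixed $z$-measure. Olshanski \cite{Ols11} diagonalized its generator by the Meixner symmetric functions. Petrov \cite{Pet11} showed that both constructions extend to any branching graph with a triplet of Kerov's operators, which for the Young graph first appeared in \cite{Oko01}. His main theorem gives an explicit orthogonal eigenbasis $\{\Mf_\la\}$ indexed by the vertices. It covers the Pascal triangle, the Kingman and Schur graphs, and the Young graph with Jack multiplicities.

\subsection{Existing methods}

The eigenvalue equation is a finite computation. The difficulty is orthogonality: all $\Mf_\la$ with $\la$ on a given level share one eigenvalue, so symmetry of the generator does not separate them.

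For the Young graph, \cite{Ols11} starts from determinants of Meixner polynomials in $N$ variables and continues analytically in $N$. For a general graph, \cite[\S7]{Pet11} uses Nelson's theory of analytic vectors \cite{Nel59} to integrate the Kerov's operators to a unitary representation of the universal cover of $SU(1,1)$. One group element is then factorized in a local complexification, for small values of the mixing parameter $\xi$, and the result is continued analytically in $\xi$. It is suggested in \cite[\S7.6]{Pet11} that the abstract setting seems to require this unitary operator. We know of no other proof in that generality.

\subsection{Results}

We reprove Petrov's theorem (Theorem \ref{thm:main}) with no group, no analytic continuation, and no facts about orthogonal polynomials. Only definitions are taken from \cite{Pet11}. Let $\Nf$ be the level operator, let $\Bf$ be the symmetrized generator, and let $\Kf$ be the matrix whose columns are the normalized eigenfunctions. The proof has three steps.

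$\bullet$ The matrix $\Kf$ is visibly symmetric. Hence the eigenvalue equation $\Bf\Kf=-\Kf\Nf$ comes with its transpose $\Kf\Bf=-\Nf\Kf$.

$\bullet$ By these two equations, the up and down operators are adjoint with respect to the form $(\Kf f,\Kf g)$. Induction on the level reduces the identity $(\Kf f,\Kf g)=(f,g)$ to vectors killed by the down operator. For them it is the binomial series.

$\bullet$ A symmetric isometry is an involution. This gives completeness.

The only estimate needed is a linear bound on the up operator. The same bound settles the domain questions.

\subsection{Similar constructions}

The functions $\Mf_\la$ are due to Petrov, and so is their expression through a product of three exponentials: up to signs of columns, $\Kf$ is the operator $\tilde{\mathsf G}_\xi$ of \cite[\S7.5]{Pet11}. The symmetry of $\Kf$ is the autoduality recorded in \cite{Ols11} and \cite[\S7.6]{Pet11}. What is new here is its use to \emph{prove} orthogonality and completeness.

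The closest idea known to us occurs for self-dual Leonard pairs. Nomura and Terwilliger \cite{NT18} construct a symmetric operator exchanging the two members of such a pair. The square of this duality is trivial because the pair generates a full matrix algebra. Our pair $(\Nf,\Bf)$ is in general reducible, and the induction takes the place of irreducibility. Splitting a level into the image of the up operator and the kernel of the down operator is standard for graded posets, see \cite{Sta88}, \cite{Fom94}, \cite{Ful09}.

For irreducible $\mathfrak{su}(1,1)$-modules, Carinci, Franceschini, Giardin\`a, Groenevelt and Redig \cite{CFGGR19} prove unitarity of a similar three-factor product by generating functions; see \cite{FJW23} for related unitaries on continuum particle systems. Kawamoto and Shibukawa \cite{KS26} study Meixner polynomials with a Jack parameter in finitely many variables, also by generating functions.

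\subsection{Organization of paper}

The setting and the theorem are in \S\ref{sec:setting}, and the whole proof is in \S\ref{sec:proof}. In \S\ref{sec:properties} we deduce the other properties of $\Mf_\la$ listed in \cite[\S7.6]{Pet11}. In \S\ref{sec:heisenberg} we adapt the proof to the Heisenberg algebra. Section numbers of \cite{Pet11} refer to its 2011 arXiv version.

\section{Kerov's operators and Markov jump dynamics}\label{sec:setting}

\subsection{Branching graphs}

Let $\Gb=\bigsqcup_{n\ge0}\Gb_n$ be a graded graph with finite levels and $\Gb_0=\{\varnothing\}$. Write $|\la|=n$ for $\la\in\Gb_n$. Each edge $\la\nearrow\nu$ has $|\nu|=|\la|+1$ and carries a multiplicity $\km(\la,\nu)>0$. Let $\dim(\mu,\la)$ be the sum, over upward paths from $\mu$ to $\la$, of the product of multiplicities along the path. Write $\mu\subseteq\la$ if this sum is nonzero. We assume that $\dim\la:=\dim(\varnothing,\la)>0$ for all $\la$.

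Let $\un\la$ be the indicator function of a vertex $\la$. Let $V_n$ be the real span of $\{\un\la\}_{\la\in\Gb_n}$, with $V_{-1}=0$, and let $V=\bigoplus_n V_n$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the unweighted space $\ell^2(\Gb)$. All our matrices are real, so we work with real functions and complexify at the end.

\subsection{Kerov's operators}

Fix numbers $\qq_\la>0$ with $\qq_\varnothing=1$, and put $\qq_{\nu/\la}:=\qq_\nu/\qq_\la$. Define
\begin{equation*}
\Uf\un\la=\sum_{\nu\colon\la\nearrow\nu}\km(\la,\nu)\qq_{\nu/\la}\,\un\nu,\qquad
\Df\un\la=\sum_{\mu\colon\mu\nearrow\la}\km(\mu,\la)\qq_{\la/\mu}\,\un\mu,\qquad
\Nf\un\la=|\la|\,\un\la.
\end{equation*}
The matrices $\Uf$ and $\Df$ are transposes of each other. Since the levels are finite, all three act on arbitrary functions on $\Gb$. Our only hypothesis is that, for some $\zz>0$,
\begin{equation}\label{comm}
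\Df\Uf-\Uf\Df=\Hf,\qquad\text{where }\Hf:=2\Nf+\zz.
\end{equation}

\begin{remark}
In \cite{Pet11} the vertices are the finite order ideals of a poset, and $\qq_\la=\prod_{\square\in\la}\qq(\square)$. The standing assumptions of \cite[\S7]{Pet11} say that $\zz>0$ and that all $\qq(\square)^2$ are positive. We take positive square roots; another choice conjugates $\Uf$ and $\Df$ by a diagonal matrix of signs. Thus our setting contains that of \cite{Pet11}. It also contains the rooted trees of \cite[\S9.8]{Pet11}, with $\qq_\la=2^{|\la|/2}$.
\end{remark}

\subsection{Measure and generator}

Fix $\xi\in(0,1)$. The mixed measure is
\begin{equation*}
M_\xi(\la)=(1-\xi)^{\zz}\,\xi^{|\la|}\Big(\frac{\dim\la}{|\la|!}\Big)^2\qq_\la^2 .
\end{equation*}
The jump rates of \cite[\S7.1]{Pet11}, with the up and down transition probabilities written out, are as follows. For an edge $\la\nearrow\nu$,
\begin{equation}\label{rates}
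Q_{\la\nu}=\frac{\xi}{1-\xi}\,\frac{\km(\la,\nu)\,\qq_{\nu/\la}^2\dim\nu}{|\nu|\dim\la},\qquad
Q_{\nu\la}=\frac{1}{1-\xi}\,\frac{|\nu|\,\km(\la,\nu)\dim\la}{\dim\nu}.
\end{equation}
The diagonal entries are $Q_{\la\la}=-((1+\xi)|\la|+\xi\zz)/(1-\xi)$, and the remaining entries vanish. Let $\Af_\xi$ be the operator $(\Af_\xi f)(\la)=\sum_\rho Q_{\la\rho}f(\rho)$ in $\ell^2(\Gb,M_\xi)$, defined on finitely supported functions.

\subsection{Main theorem}

With $a^{\downarrow k}=a(a-1)\cdots(a-k+1)$, set
\begin{align}
\Pc^*_\mu(\nu)&:=|\nu|^{\downarrow|\mu|}\,\frac{\dim(\mu,\nu)}{\dim\nu},\nonumber\\
\Mf_\la&:=\sum_{\mu\subseteq\la}\Big(\frac{\xi}{\xi-1}\Big)^{|\la|-|\mu|}
\frac{\dim(\mu,\la)}{(|\la|-|\mu|)!}\,\qq_{\la/\mu}^2\,\Pc^*_\mu .\label{Mdef}
\end{align}

\begin{theorem}[{Petrov \cite[\S7]{Pet11}}]\label{thm:main}
{\rm\bf1.} The functions $\{\Mf_\la\}_{\la\in\Gb}$ are a complete orthogonal system in $\ell^2(\Gb,M_\xi)$, with
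\begin{equation*}
(\Mf_\la,\Mf_\mu)_{M_\xi}=\delta_{\la\mu}\,\frac{\xi^{|\la|}}{(1-\xi)^{2|\la|}}\,\qq_\la^2 .
\end{equation*}

{\rm\bf2.} The operator $\Af_\xi$ is essentially self-adjoint. Each $\Mf_\la$ lies in the domain of its closure, and $\bar\Af_\xi\Mf_\la=-|\la|\,\Mf_\la$. In particular, the spectrum of $\bar\Af_\xi$ consists of the eigenvalues $-n$, $n\ge0$, with multiplicities $\#\Gb_n$.
\end{theorem}

\section{Diagonalization of generator}\label{sec:proof}

\subsection{A symmetric kernel}

Put $s=\sqrt\xi$ and
\begin{gather*}
\Bf:=\frac{s(\Uf+\Df)-(1+\xi)\Nf-\xi\zz}{1-\xi},\\
\Kf:=e^{s\Uf}\,\Delta\,e^{s\Df},\qquad\Delta:=(1-\xi)^{\zz/2}(\xi-1)^{\Nf}.
\end{gather*}
The exponentials are defined by their power series. On $V$ the series $e^{s\Df}$ terminates, and only finitely many terms of $e^{s\Uf}$ contribute to any given level. So $\Kf$ maps $V$ to functions on $\Gb$, and every entry of each identity in the next lemma is a finite sum.

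\begin{lemma}\label{lem:alg}
The matrix $\Kf$ is symmetric, and
\begin{equation}\label{intertwine}
\Bf\Kf=-\Kf\Nf,\qquad\Kf\Bf=-\Nf\Kf.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry holds because $\Delta$ is diagonal and $e^{s\Df}$ is the transpose of $e^{s\Uf}$. As $\Bf$ and $\Nf$ are also symmetric, the second identity in \eqref{intertwine} is the transpose of the first.

We have $\Nf\Uf^k=\Uf^k(\Nf+k)$. Together with \eqref{comm} this gives, by induction on $k$,
\begin{equation}\label{DUk}
\Df\Uf^k=\Uf^k\Df+k\,\Uf^{k-1}(\Hf+k-1),\qquad k\ge1.
\end{equation}
Summing with weights $s^k/k!$, we get
\begin{equation}\label{exp}
\Nf e^{s\Uf}=e^{s\Uf}(\Nf+s\Uf),\qquad
\Df e^{s\Uf}=e^{s\Uf}(\Df+s\Hf+s^2\Uf).
\end{equation}
Substitute these into $\Bf e^{s\Uf}$. The terms with $\Uf$ and with $\zz$ cancel, which leaves $\Bf e^{s\Uf}=e^{s\Uf}\big(\frac{s}{1-\xi}\Df-\Nf\big)$. Also $\Df\Delta=(\xi-1)\Delta\Df$, and the first identity in \eqref{exp} transposes to $(\Nf+s\Df)e^{s\Df}=e^{s\Df}\Nf$. Therefore
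\begin{equation*}
\Bf\Kf=e^{s\Uf}\Big(\frac{s}{1-\xi}\Df-\Nf\Big)\Delta\,e^{s\Df}
=-e^{s\Uf}\Delta\,(s\Df+\Nf)\,e^{s\Df}=-\Kf\Nf.\qedhere
\end{equation*}
\end{proof}

\subsection{Decay of columns}

Let $\bar\Nf$ and $\bar\Bf$ be the closures in $\ell^2(\Gb)$ of the symmetric operators $\Nf$ and $\Bf$ with domain $V$. As usual, $(c)_k=c(c+1)\cdots(c+k-1)$.

\begin{lemma}\label{lem:decay}
For $f\in V$, the function $\Kf f$ lies in the domains of $\bar\Nf$ and $\bar\Bf$, and these operators act on it by their matrices.
\end{lemma}

\begin{proof}
Let $u_n$ be the norm of $\Uf\colon V_n\to V_{n+1}$. It is also the norm of the adjoint $\Df\colon V_{n+1}\to V_n$. By \eqref{comm}, $\|\Uf v\|^2=\|\Df v\|^2+(2n+\zz)\|v\|^2$ for $v\in V_n$. Hence $u_n^2\le u_{n-1}^2+2n+\zz$ with $u_{-1}=0$, and so
\begin{equation*}
u_n\le\sqrt{(n+1)(n+\zz)}\le n+1+\zz.
\end{equation*}
In particular, $\Nf$ and $\Bf$ have norm $O(n+1)$ on $V_n$.

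Now $\Kf f$ is a finite sum of functions $F=e^{s\Uf}v$, each with $v$ in some $V_m$. The component of $F$ on level $m+k$ satisfies $\|F_{m+k}\|\le s^k\,\frac{(m+1+\zz)_k}{k!}\,\|v\|$. Since $s<1$, the ratio test gives $\sum_n(n+1)\|F_n\|<\infty$. Thus the series $\sum F_n$, $\sum\Nf F_n$, and $\sum\Bf F_n$ converge in $\ell^2(\Gb)$, necessarily to their pointwise sums.
\end{proof}

\subsection{The kernel is an involution}

\begin{proposition}\label{prop:inv}
The matrix $\Kf$ defines a unitary operator in $\ell^2(\Gb)$, and $\Kf^2=\mathbf1$.
\end{proposition}

\begin{proof}
For $f,g\in V$ put $\langle f,g\rangle:=(\Kf f,\Kf g)$. We claim that $\langle f,g\rangle=(f,g)$. By Lemmas \ref{lem:alg} and \ref{lem:decay},
\begin{align*}
\langle\Nf f,g\rangle&=-(\Bf\Kf f,\Kf g)=-(\Kf f,\Bf\Kf g)=\langle f,\Nf g\rangle,\\
\langle\Bf f,g\rangle&=-(\Nf\Kf f,\Kf g)=-(\Kf f,\Nf\Kf g)=\langle f,\Bf g\rangle.
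\end{align*}
By the first line, different $V_n$ are orthogonal for $\langle\cdot,\cdot\rangle$. For $f\in V_{n-1}$ and $g\in V_n$, the second line therefore reads $\langle\Uf f,g\rangle=\langle f,\Df g\rangle$.

We prove the claim on $V_n$ by induction, starting from $V_{-1}=0$. For $f\in V_{n-1}$ and $g\in V_n$,
\begin{equation*}
\langle\Uf f,g\rangle=\langle f,\Df g\rangle=(f,\Df g)=(\Uf f,g).
\end{equation*}
So the two forms agree on $V_n$ whenever one argument is in $\Uf V_{n-1}$. The usual orthogonal complement of $\Uf V_{n-1}$ in $V_n$ is $V_n\cap\ker\Df$. By polarization, it remains to show that $\|\Kf v\|=\|v\|$ for $v\in V_n$ with $\Df v=0$.

Put $c=2n+\zz$. Then $\Kf v=(-1)^n(1-\xi)^{c/2}e^{s\Uf}v$. By \eqref{DUk} we have $\Df\Uf^kv=k(c+k-1)\Uf^{k-1}v$, so $\|\Uf^kv\|^2=k!\,(c)_k\|v\|^2$. The vectors $\Uf^kv$ lie on different levels, and the binomial series gives
\begin{equation*}
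\|\Kf v\|^2=(1-\xi)^c\sum_{k\ge0}\frac{(c)_k}{k!}\,\xi^k\,\|v\|^2=\|v\|^2 .
\end{equation*}

This proves the claim, so $\Kf$ extends to an isometry of $\ell^2(\Gb)$. Its matrix is symmetric, whence $\Kf^*=\Kf$ and $\Kf^2=\Kf^*\Kf=\mathbf1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:end}

By Proposition \ref{prop:inv}, $\{\Kf\un\la\}_{\la\in\Gb}$ is an orthonormal basis of $\ell^2(\Gb)$. By Lemmas \ref{lem:alg} and \ref{lem:decay}, $\bar\Bf\,\Kf\un\la=-|\la|\,\Kf\un\la$. The closed symmetric operator $\bar\Bf$ is then self-adjoint, because the ranges of $\bar\Bf\pm i$ contain this basis.

It remains to change notation. Put
\begin{equation*}
\psi(\la):=M_\xi(\la)^{1/2}=(1-\xi)^{\zz/2}s^{|\la|}\,\qq_\la\,\frac{\dim\la}{|\la|!}.
\end{equation*}
Multiplication by $\psi$ is a unitary map $\ell^2(\Gb,M_\xi)\to\ell^2(\Gb)$ which preserves supports. For an edge $\la\nearrow\nu$ we have $\psi(\nu)/\psi(\la)=s\,\qq_{\nu/\la}\dim\nu/(|\nu|\dim\la)$, so \eqref{rates} gives
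\begin{equation*}
\frac{\psi(\la)}{\psi(\nu)}\,Q_{\la\nu}=\frac{\psi(\nu)}{\psi(\la)}\,Q_{\nu\la}
=\frac{s}{1-\xi}\,\km(\la,\nu)\,\qq_{\nu/\la}.
\end{equation*}
The diagonal entries of $Q$ and $\Bf$ coincide. Thus $\psi\,\Af_\xi\,\psi^{-1}=\Bf$.

Next, powers of $\Uf$ and $\Df$ count weighted paths. For $\mu\subseteq\nu$,
\begin{equation}\label{paths}
(e^{s\Uf}\un\mu)(\nu)=(e^{s\Df}\un\nu)(\mu)
=\frac{s^{|\nu|-|\mu|}}{(|\nu|-|\mu|)!}\,\dim(\mu,\nu)\,\qq_{\nu/\mu},
\end{equation}
and both entries vanish otherwise. Comparing with the definition of $\Pc_\mu^*$, we find
\begin{equation}\label{eUP}
(1-\xi)^{\zz/2}e^{s\Uf}\un\mu=s^{-|\mu|}\qq_\mu^{-1}\,\psi\,\Pc_\mu^* .
\end{equation}
Write $n=|\la|$ and $m=|\mu|$. From \eqref{paths}, \eqref{eUP}, and \eqref{Mdef},
\begin{equation}\label{KM}
\Kf\un\la=\sum_{\mu\subseteq\la}\frac{s^{n-m}\dim(\mu,\la)\,\qq_{\la/\mu}}{(n-m)!}\,
\frac{(\xi-1)^m}{s^m\qq_\mu}\,\psi\,\Pc^*_\mu
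=\frac{(\xi-1)^n}{s^n\qq_\la}\,\psi\,\Mf_\la .
\end{equation}
Both parts of the theorem follow. \qed

\section{Properties of the functions $\Mf_\la$}\label{sec:properties}

\subsection{Consequences of the proof}

Let $\A_n$ be the span of the $\Pc_\mu^*$ with $|\mu|\le n$. Put $\A_{-1}=0$ and $\A=\bigcup_n\A_n$.

\begin{corollary}
Let $\la\in\Gb_n$.

{\rm\bf1.} The measure $M_\xi$ has total mass $1$, and the rows of $Q$ sum to $0$.

{\rm\bf2.} The space $\A$ is dense in $\ell^2(\Gb,M_\xi)$, and $\Mf_\la$ is the only function $F\in\Pc_\la^*+\A_{n-1}$ with $\bar\Af_\xi F=-nF$.

{\rm\bf3.} Define $\Mf'_\la$ by $\Mf_\la=\big(\frac{\xi}{\xi-1}\big)^n\frac{\dim\la}{n!}\,\qq_\la^2\,\Mf_\la'$. Then $\Mf'_\la(\nu)=\Mf'_\nu(\la)$ for all $\nu\in\Gb$.

{\rm\bf4.} One has $\sum_{\nu}\Pc_\la^*(\nu)M_\xi(\nu)=\big(\frac{\xi}{1-\xi}\big)^n\frac{\dim\la}{n!}\,\qq_\la^2$.
\end{corollary}

\begin{proof}
{\bf1.} Apply the theorem to $\Mf_\varnothing\equiv1$.

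{\bf2.} The expansion \eqref{Mdef} is unitriangular, so $\A_k$ is spanned by the $\Mf_\mu$ with $|\mu|\le k$. Hence $\A$ is dense, and $-n$ is not an eigenvalue of $\bar\Af_\xi$ in $\A_{n-1}$. Since $F-\Mf_\la\in\A_{n-1}$, this difference is zero.

{\bf3.} By \eqref{KM}, $(\Kf\un\la)(\nu)=(1-\xi)^{-\zz/2}\psi(\la)\psi(\nu)\Mf'_\la(\nu)$, and $\Kf$ is symmetric.

{\bf4.} By \eqref{eUP}, $\psi\Pc^*_\la=s^n\qq_\la(\xi-1)^{-n}\,\Kf e^{-s\Df}\un\la$, and $\psi=\Kf\un\varnothing$. As $\Kf$ is unitary, the sum equals $s^n\qq_\la(\xi-1)^{-n}(e^{-s\Df}\un\la,\un\varnothing)$. Now use \eqref{paths} with $-s$ in place of $s$.
\end{proof}

\begin{remark}
Under the rates $Q$, the level performs a birth and death process with linear rates, so there is no explosion. The process is reversible for $M_\xi$. Its generator in $\ell^2(\Gb,M_\xi)$ is therefore a self-adjoint extension of $\Af_\xi$, and equals $\bar\Af_\xi$ by Theorem \ref{thm:main}.
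\end{remark}

\subsection{The chain and the Pascal triangle}

For the chain $\Gb=\mathbb Z_{\ge0}$ with simple edges and $\qq_n^2=n!\,(\zz)_n$, the $\Mf_n$ are the monic Meixner polynomials. Their orthogonality and completeness are thus a special case of the theorem. Here $\ker\Df$ is spanned by $\un\varnothing$, and the binomial series is used only to sum the negative binomial distribution.

For the Pascal triangle, $\qq_{(k,l)}^2=k!\,l!\,(\zz_1)_k(\zz_2)_l$ with $\zz_1,\zz_2>0$, and $\zz=\zz_1+\zz_2$. The eigenvalue $-n$ has multiplicity $n+1$. The induction in Proposition \ref{prop:inv} accounts for $n$ dimensions of $V_n$, and the binomial series accounts for the remaining one.

\section{Remark about Heisenberg algebra operators}\label{sec:heisenberg}

In the degenerate setting of \cite[\S8]{Pet11}, $\qq_\la\equiv1$ and \eqref{comm} is replaced by $\Df\Uf-\Uf\Df=r\mathbf1$ with $r>0$. Fix $\gamma>0$. The measure is $\mathsf{Pl}_\gamma(\la)=e^{-\gamma r}\gamma^{|\la|}(\dim\la/|\la|!)^2$. The rates are given by \eqref{rates} with the prefactors $\frac{\xi}{1-\xi}$ and $\frac1{1-\xi}$ replaced by $\gamma$ and $1$, and $Q_{\la\la}=-|\la|-\gamma r$.

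\begin{proposition}
The functions
\begin{equation*}
\Cf_\la:=\sum_{\mu\subseteq\la}(-\gamma)^{|\la|-|\mu|}\frac{\dim(\mu,\la)}{(|\la|-|\mu|)!}\,\Pc_\mu^*
\end{equation*}
are a complete orthogonal system in $\ell^2(\Gb,\mathsf{Pl}_\gamma)$, with squared norms $\gamma^{|\la|}$. The operator defined by $Q$ on finitely supported functions is essentially self-adjoint, and its closure sends $\Cf_\la$ to $-|\la|\Cf_\la$.
\end{proposition}

\begin{proof}
Repeat \S\ref{sec:proof} with $s=\sqrt\gamma$, $\Bf=s(\Uf+\Df)-\Nf-\gamma r$, and $\Delta=e^{-\gamma r/2}(-1)^{\Nf}$. Now $\Df e^{s\Uf}=e^{s\Uf}(\Df+sr)$, so $\Bf e^{s\Uf}=e^{s\Uf}(s\Df-\Nf)$. With $\Df\Delta=-\Delta\Df$ this gives Lemma \ref{lem:alg}. In Lemma \ref{lem:decay} we get $u_n^2\le(n+1)r$, which suffices for every $s$. For $v\in V_n$ with $\Df v=0$ we have $\|\Uf^kv\|^2=k!\,r^k\|v\|^2$, so the exponential series replaces the binomial one. Finally, with $\psi=\mathsf{Pl}_\gamma^{1/2}$, the computations of \S\ref{sub:end} give $\psi Q\psi^{-1}=\Bf$ and $\Kf\un\la=(-s)^{-|\la|}\psi\,\Cf_\la$.
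\end{proof}

The formulas for $\Cf_\la$ and its norm in \cite[\S8.1]{Pet11} have $\gamma r$ where we have $\gamma$. The two versions agree for $r=1$; for other $r$, the computation above shows that $\gamma$ is the correct constant.

\end{document}
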